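\documentclass[prl,twocolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{enumitem}

\newcommand{\nint}[1]{\lVert #1\rVert}

\begin{document}

\title{Vernier transport of atoms for homogeneous atom-cavity coupling without selection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We propose a method that brings an entire lattice-trapped ensemble to the antinodes of a standing-wave cavity mode while leaving the lattice wavelength free. The atoms are cooled and handed back and forth between the lattice and an auxiliary standing wave. In a classical model of slow handovers, we prove that each cycle carries an atom one site toward the nearest antinode of the beat pattern, and we bound the energy barrier that protects this motion. For $^{87}$Rb in an 813~nm lattice, twelve cycles give a fractional coupling spread of $1.3\times10^{-3}$ with all atoms kept. Spectroscopic selection reaches this value only by discarding 96\% of them. For any incommensurate pair of wavelengths, a sequence of auxiliary waves chosen by the Euclidean algorithm makes the spread arbitrarily small, and asymptotically as small as the resulting site occupation allows.
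\end{abstract}

\maketitle

Many atoms coupled to one cavity mode can be entangled by a collective measurement or made to interact over long distances \cite{Hosten,CoxPRL,Muniz}. In a two-mirror cavity the mode is a standing wave, and its period generally differs from that of the lattice holding the atoms. The coupling then changes from site to site. This lowers the effective atom number \cite{Hu2015}, dephases driven dynamics \cite{Muniz}, and lets the probe light set the atoms in motion \cite{CoxPRL}.

Each known remedy has a cost. A commensurate lattice \cite{Lee,Hosten} fixes the trapping wavelength, and a ring cavity \cite{Schine} requires a different resonator. Averaging over the standing wave by axial motion \cite{CoxPRA} or by partial delocalization \cite{Chu} gives up tight confinement and peak coupling. Probing two adjacent modes \cite{Hobson} evens out a dispersive readout, but not the coupling to either mode. Tweezers can place atoms at antinodes \cite{Ye}, but recent intracavity arrays hold on the order of a hundred atoms \cite{Guan}. For a large, tightly trapped ensemble with a freely chosen lattice wavelength, the best result we know of is that of Wu \textit{et al.}\ \cite{Wu}. They marked the well-coupled atoms spectroscopically and removed the others, and they found that the inhomogeneity falls as the square of the fraction retained.

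Here we show theoretically that this trade-off can be removed by moving the poorly coupled atoms to the good sites. Transport by handing particles between displaced traps is the principle of optical peristalsis \cite{Koss}, and the fixed displacement per cycle is a classical counterpart of Thouless pumping \cite{Thouless}. Bichromatic standing waves have also been used to confine atoms on the scale of their beat pattern \cite{Grimm,Gorlitz,Petrucciani}. Our contribution is a cycle whose direction is set by the local beat phase, so that it collects atoms into single, maximally coupled sites, together with a cascade of such cycles that is asymptotically optimal.

To state the problem, let the lattice and probe wavelengths be $\lambda_l$ and $\lambda_p$. We measure position as $x=2z/\lambda_l$ from the cavity mid-plane, where we take both modes to have an antinode. An atom at the integer site $n$ has the relative coupling
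\begin{equation}
\eta=g^2/g_0^2=\cos^2(\pi\alpha n),\qquad \alpha=\lambda_l/\lambda_p .
\end{equation}
As in Ref.~\cite{Wu}, the atoms are pointlike, the cloud is long and evenly loaded, and the figures of merit are the mean $\bar\eta$, the standard deviation $\Delta\eta$, and the retained fraction $N_s/N$. We take $\alpha$ irrational and write $\nint{\cdot}$ for the distance to the nearest integer. Initially $t=\nint{\alpha n}$ is uniform on $[0,1/2]$.

We first find the limit on any method that leaves the atoms on lattice sites. Suppose no site ends with more than $M$ times its initial occupation, and let $w=N_s/(MN)$. The final probability density of $t$ is then at most $2/w$, so $\bar\eta$ is largest when $t$ is uniform on $[0,w/2]$.

The same distribution minimizes the variance. The mean square deviation of $\eta$ from any fixed value is least when the density is saturated where $\eta$ is closest to that value, which is an interval of $t$ of length $w/2$. On such an interval $2\eta-1=\cos(\psi+\chi)$, with $\chi$ uniform on $[-h,h]$, $h=\pi w/2$, and $h\le\psi\le\pi-h$. Hence
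\begin{equation}
4\Delta\eta^2=\cos^2\!\psi\,\mathrm{Var}(\cos\chi)+\sin^2\!\psi\,\langle\sin^2\!\chi\rangle .
\end{equation}
Since $\mathrm{Var}(\cos\chi)\le\langle(1-\cos\chi)^2\rangle\le\langle\sin^2\chi\rangle$, this is least at $\psi=h$. Expanding $1-\eta\approx\pi^2t^2$ gives, up to relative corrections of order $w^2$,
\begin{equation}
1-\bar\eta\ge\frac{\pi^2}{12}\,w^2,\qquad
\frac{\Delta\eta}{\bar\eta}\ge\frac{\pi^2}{6\sqrt5}\,w^2 .
\label{eq:bound}
\end{equation}
Selection has $M=1$. The coefficients here are 0.82 and 0.74, against 1.00 and 1.09 calculated for four selection pulses \cite{Wu}. Better pulses can therefore gain little, and a substantial improvement requires $M>1$.

The elementary step of our method is a handover between two standing waves,
\begin{equation}
U(x)=-u\cos(px-\varphi)-v\cos(qx-\varphi').
\end{equation}
We call them the short and long lattices, with periods $a=2\pi/p$ and $b=2\pi/q$ obeying $1<b/a\le3/2$. The new lattice is raised from zero to amplitude $W$, after which the old one is lowered from $W$ to zero. Thus $\max(u,v)=W$ throughout.

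We treat the atoms as independent classical particles moving along the axis. The ramp is slow compared with the cooling, so an atom follows the bottom of a well, and any move between wells happens in an effectively frozen potential. If its well disappears, the atom is released with the energy that the well had at that moment. A thermal fluctuation adds energy to the well bottom or to this release energy. In either event we allow the atom to come to rest in \emph{any} well it can reach with its energy, so strong damping is not assumed. Define
\begin{equation}
\begin{gathered}
\rho=1-q/p,\qquad \ell=(b-a)/4,\\
E_b=W\min\{\sin\pi\rho,\;4/9\}.
\end{gathered}
\label{eq:Eb}
\end{equation}
A handover then obeys two rules.
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item Without fluctuations, the atom ends at the minimum of the new lattice nearest to its starting point.
\item With any sequence of fluctuations, each smaller than $E_b$, the outcome is the same unless the atom starts within $\ell$ of a maximum of the new lattice. In that case it ends at one of the two minima adjacent to that maximum.
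\end{enumerate}

To prove these rules, we first locate the wells and barriers of $U$. They occur where the two lattices have opposite slopes and
\begin{equation}
R(x)\equiv\left|\frac{\sin(px-\varphi)}{\sin(qx-\varphi')}\right|=\frac{vq}{up}.
\end{equation}
Wherever $(\ln R)'=0$, one finds $(\ln R)''=q^2-p^2<0$. So between its zeros and poles, $R$ has no local minimum. Cut the axis at the extrema of both lattices, which we assume do not coincide exactly.\footnote{For the irrational period ratios used below, extrema coincide only at $x=0$. An arbitrarily small phase offset removes this exception.} The intervals with opposite slopes are of two kinds.

The first kind joins an extremum of the long lattice to the nearest extremum of the same type in the short lattice. There $R$ runs monotonically between $\infty$ and 0, so the interval holds one \emph{permanent} well or barrier for every $u/v$. Each long-lattice extremum borders exactly one such interval.

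The second kind joins an adjacent minimum and maximum of the short lattice. There $R$ vanishes at both ends and has a single peak. The interval holds an \emph{extra} well and barrier, which annihilate when $v/u$ exceeds a threshold.

Number the long-lattice extrema consecutively. Let $d_j$ be the distance from extremum $j$ to the nearest short-lattice extremum of the opposite type. The signed offset advances by $(b-a)/2=2\ell$ modulo $a$ from each extremum to the next, and $a\ge8\ell$. It follows that
\begin{equation}
\begin{gathered}
d_j+d_{j+1}\ge2\ell,\\
d_j<\ell\ \Rightarrow\ d_{j\pm1}>\ell\ \text{ and }\ d_{j\pm2}>3\ell .
\end{gathered}
\label{eq:geom}
\end{equation}
An extra pair between $j$ and $j+1$ requires $d_j+d_{j+1}=2\ell$. We give the extra well the $d$ of the adjacent long-lattice maximum, and the extra barrier the $d$ of the adjacent long-lattice minimum.

Next we bound the energies. Place a short-lattice minimum at 0 and a long-lattice maximum at $-d$, reflecting the axis if necessary, so that
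\begin{equation}
U=-u\cos px+v\cos q(x+d).
\end{equation}
With $\epsilon=q\ell=\pi\rho/2$ and $S(\xi)=\sin\min(\xi,\pi/2)$, we claim
\begin{align}
U_{\text{permanent barrier}}&\ge W S(qd+\epsilon),\label{eq:E1}\\
U_{\text{extra well}}&\le0\quad\text{if } d\ge\ell,\label{eq:E2}\\
U_{\text{any well}}&\le W\rho(2-\rho).\label{eq:E3}
\end{align}

The permanent barrier is the highest point of $U$ on $[-a/2,-d]$. At $x=-\max(d,a/4)$, the potential equals $v\sin(qd+\epsilon)$ if $d\le a/4$, and is at least $v$ otherwise. At $x=-\min(d+b/4,a/2)$, it equals $u\sin[(p/q)(qd+\epsilon)]$ with argument at most $\pi/2$ if $d+b/4\le a/2$, and is at least $u$ otherwise. These two points give Eq.~\eqref{eq:E1}.

The extra pair lies in $(0,a/2)$. For $\ell\le d<2\ell$ and $0<x\le a/4$ we have $px\le q(x+d)<\pi$, and therefore $(\ln R)'\ge(p-q)\cot px\ge0$. The extra barrier thus lies at or beyond $a/4$. The extra well is the lowest point between 0 and that barrier, so it is no higher than $U(a/4)=-v\sin(qd-\epsilon)\le0$. This is Eq.~\eqref{eq:E2}.

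At any well $U''\ge0$, so $U\le U+U''/p^2=v(1-q^2/p^2)\cos q(x+d)$. This is Eq.~\eqref{eq:E3}.

Replacing $U$ by $-U$ shows also that a permanent well lies at or below $-WS(qd+\epsilon)$, and that an extra barrier with $d\ge\ell$ lies at or above zero. Finally, for $0<\rho\le1/3$,
\begin{equation}
WS(2\epsilon)\ge E_b,\qquad WS(4\epsilon)-W\rho(2-\rho)\ge E_b .
\label{eq:margin}
\end{equation}
The first inequality is immediate. For $\rho\ge1/4$, the left side of the second is $W(1-\rho)^2\ge4W/9$. For $\rho\le1/4$, it is at least $W$ times the concave function $\sin2\pi\rho-2\rho$. This function is 0 at $\rho=0$, exceeds $0.49>\pi/7$ at $\rho=1/7$, and is $1/2$ at $\rho=1/4$, so it is at least $\min(\pi\rho,4/9)$.

We can now follow the atom. Call the region between consecutive permanent barriers a cell, and call those barriers its walls. Each cell has one permanent well. There are three cases.
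\begin{enumerate}[label=(\alph*),leftmargin=*]
\item The atom is in a permanent well. By Eq.~\eqref{eq:geom}, for each wall either the wall or the well has $d\ge\ell$. Both walls are then at least $E_b$ above the well, and the atom stays in its cell. If the well has $d\ge\ell$, any extra barrier in the cell is also at least $E_b$ above it. The atom can therefore enter an extra well only if its own well has $d<\ell$, and that extra well has $d>\ell$.
\item The atom is in an extra well with $d\ge\ell$. The well is at or below zero. The walls have distances $d$ and $4\ell-d>2\ell$, so both are at or above $E_b$. Again the atom stays in its cell, even when the well disappears.
\item The atom is in an extra well with $d<\ell$. A fluctuation may lift it over the adjacent wall, which we number 0. Without one it cannot pass, since that wall is higher than the well up to the moment of annihilation. Walls $\pm2$ have $d>3\ell$, and by Eqs.~\eqref{eq:E1}, \eqref{eq:E3} and \eqref{eq:margin} they are at least $E_b$ above the well. The two cells they enclose contain no other extra pair, because their other adjacent distances sum to more than $2\ell$. Both permanent wells have $d>\ell$, so by (a) the atom stays in whichever it falls into.
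\end{enumerate}
If the long lattice is the new one, the atom ends at the long-lattice minimum of its initial cell. This is the nearest one, and only a fluctuation in case (c) can change the outcome. If the short lattice is the new one, the atom starts in a permanent well, which leads to the nearest short-lattice minimum. Only a fluctuation in case (a) with $d<\ell$ can divert it, to the minimum on the other side of the nearby maximum. Rules (i) and (ii) follow.

To turn handovers into transport, we use the lattice, an auxiliary wave, and their inverted copies,
\begin{equation}
L_\pm=\mp W\cos2\pi x,\qquad A_\pm=\mp W\cos2\pi(1+\sigma\theta)x .
\end{equation}
Here either $\sigma=+1$ and $0<\theta\le1/2$, or $\sigma=-1$ and $0<\theta\le1/3$. One cycle is
\begin{equation}
L_+\to A_\sigma\to L_-\to A_{-\sigma}\to L_+ .
\label{eq:cycle}
\end{equation}
The auxiliary period is $c=1/(1+\sigma\theta)$, so $\ell=\theta c/4$. The two waves are in phase at the multiples of $1/\theta$, which we call coincidence points.

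Consider an atom at a minimum $x$ of either $L_+$ or $L_-$. Let it lie a distance $s\le1/(2\theta)$ to the right of the nearest coincidence point; the other side is symmetric. Then $(1+\sigma\theta)x=x+\sigma\theta s$ modulo 1. The next auxiliary wave in the cycle therefore has minima at $x-y$ and $x-y+c$, where
\begin{equation}
y=\begin{cases}\theta cs,&\sigma=+1,\\ c/2-\theta cs,&\sigma=-1.\end{cases}
\end{equation}
Since $0\le y\le c/2$, rule (i) takes the atom to $x-y$. The lattice that follows has maxima at $x$ and $x\pm1$, so the atom continues to $x-1/2$.

By rule (ii), fluctuations can change the first handover only if $c/2-y<\ell$. The atom may then land at $x-y+c$. This is at least $\ell$ from both $x$ and $x+1$, because $c/2+2\ell\le1$, so the atom continues to $x+1/2$. They can change the second handover only if $y<\ell$, again with outcome $x+1/2$. These two conditions say that $s$ is within $1/4$ of either 0 or $1/(2\theta)$.

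We conclude that \emph{each half cycle moves the atom by exactly half a site toward the nearest coincidence point. Fluctuations below $E_b$ can reverse this step only within a quarter site of a coincidence point or of a midpoint between two of them.}

Without fluctuations, the atom approaches its coincidence point and then alternates between the integer and half-integer that bracket it. After $\lceil1/(2\theta)\rceil$ cycles, which we call one stage, it occupies the site nearest that point. With fluctuations, an atom near a midpoint is more than $1/4$ from it after one step of either sign, and it then moves steadily away. Once within $3/4$ of a coincidence point, it remains so. After one stage, every atom is thus within $3/4$ of a coincidence point, and that point is at most $1/(2\theta)+1/4$ from where the atom began.

Now choose $\theta=\theta_0\equiv\nint\alpha$. A site at distance $s$ from a coincidence point has $\eta=\cos^2(\pi\theta_0s)$, so one stage leaves \emph{every} atom with
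\begin{equation}
\eta\ge\begin{cases}\cos^2(\pi\theta_0/2),&\text{no fluctuations},\\ \cos^2(3\pi\theta_0/4),&\text{fluctuations below }E_b.\end{cases}
\label{eq:single}
\end{equation}
In the first case the final offsets are uniform on $[-1/2,1/2]$, and each occupied site collects the atoms of $\lfloor1/\theta_0\rfloor$ or $\lceil1/\theta_0\rceil$ sites. Equation~\eqref{eq:bound} is then attained with $w=\theta_0$, up to relative corrections of order $\theta_0$.

For the $^{87}$Rb wavelengths of Ref.~\cite{Wu}, 813 and 780~nm, we have $\theta_0=0.0423$. The choice $\sigma=-1$ places the auxiliary wave at 849~nm. It is far from atomic resonance, yet it has the same beat pattern with the lattice as the probe does. Twelve cycles suffice. Table~\ref{tab} compares the result with selection: at equal spread, transport keeps about 29 times as many atoms.

\begin{table}[b]
\caption{Coupling of $^{87}$Rb in an 813~nm lattice to a 780~nm mode. The calculated selection row uses the four-pulse fits of Ref.~\cite{Wu} at the spread reached by transport. The transport rows are predictions of the model in the text.}
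\label{tab}
\begin{ruledtabular}
\begin{tabular}{lccc}
 & $N_s/N$ & $\bar\eta$ & $\Delta\eta/\bar\eta$\\ \hline
As loaded & 1 & 0.5 & 0.71\\
Selection, measured \cite{Wu} & 0.083(8) & 0.92(4) & 0.1(1)\\
Selection, calculated & 0.035 & 0.9988 & 0.0013\\
Transport, no fluctuations & 1 & 0.9985 & 0.0013\\
Transport, fluctuations $<E_b$ & 1 & $>0.99$ & $<0.005$\\
\end{tabular}
\end{ruledtabular}
\end{table}

A single stage works well only when $\theta_0$ is small. To reach any desired homogeneity at any wavelength ratio, we apply the nearest-integer Euclidean algorithm \cite{Hurwitz},
\begin{equation}
\theta_{-1}=1,\qquad \theta_{j+1}=\min_{m\in\mathbb Z}|\theta_{j-1}-m\theta_j| .
\label{eq:euclid}
\end{equation}
For $j\ge0$ this gives $\theta_{j+1}<\theta_j/2$. Taking $m=2$ also gives $\theta_{j+1}\le1-2\theta_j$. We run stages with $\theta_J,\theta_{J-1},\dots,\theta_0$, in that order, for some $J\ge1$. Without fluctuations, every atom then ends at a site with
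\begin{equation}
\nint{\alpha n}\le\tfrac12\theta_J(1+\theta_{J-1}).
\label{eq:cascade}
\end{equation}
In particular, $1-\eta<6\theta_J^2<2\times4^{-J}$. The inhomogeneity falls exponentially with the number of auxiliary waves while $N_s/N$ stays at 1. The total number of cycles is at most $1/\theta_J+J+1$.

To derive Eq.~\eqref{eq:cascade}, let $X_j$ be the coincidence point to which stage $j$ brings the atom, and let $e_j=|X_j-X_{j-1}|$. Stage $J-1$ starts within $1/2$ of $X_J$, so $e_J\le1/(2\theta_{J-1})+1/2$ and
\begin{equation}
I\equiv\theta_J\theta_{J-1}e_J\le\tfrac12\theta_J(1+\theta_{J-1}).
\end{equation}
For $1\le j\le J$ this implies
\begin{equation}
I/\theta_{j-1}<(1+\theta_{j-1})/4 .
\label{eq:small}
\end{equation}

We show by descending induction that $\theta_j\theta_{j-1}e_j=I$ for all these $j$. Suppose it holds for some $j$. Both $\theta_jX_j$ and $\theta_{j-1}X_{j-1}$ are integers, and $\theta_{j-2}=m\theta_{j-1}\pm\theta_j$ for an integer $m$. Hence $\theta_{j-2}X_{j-1}$ differs from an integer by $\theta_je_j=I/\theta_{j-1}$. For $j\ge2$, stage $j-2$ thus has a coincidence point at distance $I/(\theta_{j-1}\theta_{j-2})$ from $X_{j-1}$. The atom begins that stage within $1/2$ of $X_{j-1}$, so it goes to this point provided
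\begin{equation}
I/\theta_{j-1}+\theta_{j-2}/2<1/2 .
\label{eq:capture}
\end{equation}
This follows from Eq.~\eqref{eq:small} and $\theta_{j-1}\le1-2\theta_{j-2}$, which completes the induction. For $j=1$, the same identity puts $X_0$ at distance $I/\theta_0<1/2$ from an integer. That integer is the final site $n$. Therefore $\nint{\alpha n}=\nint{\theta_0n}\le\theta_0|n-X_0|=I$, as claimed.

The cascade is also asymptotically optimal. Since $\theta_je_j<1/2$, the point $X_j$ is the coincidence point of stage $j$ nearest to $X_{j-1}$. Likewise $X_0$ is the one nearest to $n$. The final site thus determines $X_J$, and $M=\lceil1/\theta_J\rceil$. The density of $t$ is then at most $2(1+\theta_J)/\theta_J$, and Eq.~\eqref{eq:cascade} limits its support. It therefore differs from the uniform distribution on $[0,\theta_J/2]$ by $O(\theta_{J-1})$ in total probability, so that
\begin{equation}
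\begin{split}
1-\bar\eta&=\frac{\pi^2}{12M^2}\,[1+O(\theta_{J-1})],\\
\frac{\Delta\eta}{\bar\eta}&=\frac{\pi^2}{6\sqrt5\,M^2}\,[1+O(\theta_{J-1})].
\end{split}
\end{equation}
This attains Eq.~\eqref{eq:bound}, including the coefficients.

Fluctuations below the $E_b$ of each stage change the argument only slightly. The allowance of $1/2$ becomes $3/4+1/4$. Then $I\le\theta_J(1+2\theta_{J-1})/2$, and Eq.~\eqref{eq:capture} becomes $I/\theta_{j-1}+\theta_{j-2}<1/2$. Because $I/\theta_{j-1}<(1+\theta_{j-2})/4$, this holds whenever $\theta_{j-2}\le1/5$. That covers all $j\ge3$, since $\theta_1\le\min(\theta_0/2,1-2\theta_0)\le1/5$. For $j=2$ it holds if $\theta_0\le1/5$, and otherwise for sufficiently large $J$. For $J\ge2$ we also have $I/\theta_0<1/4$, so only one site lies within $3/4$ of $X_0$. Under these conditions, Eq.~\eqref{eq:cascade} holds with $\theta_{J-1}$ replaced by $2\theta_{J-1}$.

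As an example, strontium at its 813.43~nm magic wavelength, probed at 689.45~nm, has $(\theta_0,\theta_1,\theta_2)\approx(0.180,0.079,0.022)$. Three stages, totaling 33 cycles, leave every atom with $\eta>0.998$.

Transport also suppresses the axial optomechanical response. The probe displaces a pointlike atom in proportion to $\partial\eta/\partial z$, which changes the cavity shift in proportion to $(\partial\eta/\partial z)^2\propto\eta(1-\eta)$. The fractional change, relative to that of the ensemble as loaded, is $r=\langle4\eta(1-\eta)\rangle/\bar\eta$. For the rubidium example without fluctuations, $r\approx0.006$ with all atoms kept. Reference~\cite{Wu} predicted $r=0.08$ for selection at $N_s/N=0.14$. The radial breathing observed there is not addressed by our method.

The cavity itself can supply the required standing waves. Each auxiliary wavenumber is an integer combination of the lattice and probe wavenumbers, and so is resonant in an ideal cavity of length $L_c$. An inverted copy of a mode $\cos kz$ is obtained by driving its two neighbors equally, since
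\begin{equation}
\sum_\pm\sin^2[(k\pm\pi/L_c)z]=1-\cos(2kz)\cos(2\pi z/L_c),
\end{equation}
and similarly for the other parity. The last factor stays within about 1\% of unity for $|z|\le0.5$~mm and $L_c=2.2$~cm. The handover rules do not depend on the time course of $u/v$, so slow intensity errors change $E_b$ but not the destination. In a single stage, a spatial phase error $\delta\varphi$ of the auxiliary wave, for example from mirror dispersion, adds at most $|\delta\varphi|/2\pi$ to the bound on $\nint{\alpha n}$.

The method has two main costs, for which we offer only estimates. The first is lattice depth. For rubidium, $E_b$ is 6.6\% of the depth $2W$. This is about $k_B\times10~\mu$K at the 205~kHz axial frequency of Ref.~\cite{Wu}, so a deeper lattice would be needed during transport. A depth of 1~mK gives $E_b=k_B\times66~\mu$K, or about 400 recoil energies, for which neglecting tunneling is reasonable. The chance of a fluctuation above $E_b$ in a handover of duration $\tau$ is of order $\nu\tau e^{-E_b/k_BT}$, where $\nu$ is the well frequency \cite{Hanggi}. For $\nu\tau\sim10^3$ this is $10^{-3}$ at $E_b/k_BT=14$. An atom that slips into another well is returned to a coincidence point by further cycles. In a cascade the smallest barrier scales as $W\theta_J$, so finer homogeneity requires a deeper lattice or colder atoms.

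The second cost is density. The occupied sites hold about 24 times more atoms in the rubidium example, and our model omits collisions. Light-assisted loss during cooling may therefore limit the atom number, although far-detuned optical pumping reduces this loss substantially \cite{Hu2017}. Equation~\eqref{eq:bound} shows that the higher occupation is unavoidable for atoms held on lattice sites. If a sample is already at its collisional limit, no such method can improve on selection by more than a constant factor. Zero-point and radial motion reduce the coupling as they do in any lattice, and are not included in Table~\ref{tab}.

In conclusion, we have shown that cycling between two standing waves can gather all atoms of an incommensurate lattice at the antinodes of a cavity mode. Within a classical model of slow, cooled handovers, this removes the trade-off between atom number and homogeneity, tolerates fluctuations up to an explicit barrier, and asymptotically attains the smallest inhomogeneity possible for its site occupation. The auxiliary light is needed only during preparation, so the atoms end in their original lattice, which may be magic or state dependent. An experimental test, including the effect of collisions, remains to be done.

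\begin{thebibliography}{99}
\bibitem{Hosten} O. Hosten, N. J. Engelsen, R. Krishnakumar, and M. A. Kasevich, Nature \textbf{529}, 505 (2016).
\bibitem{CoxPRL} K. C. Cox, G. P. Greve, J. M. Weiner, and J. K. Thompson, Phys. Rev. Lett. \textbf{116}, 093602 (2016).
\bibitem{Muniz} J. A. Muniz \textit{et al.}, Nature \textbf{580}, 602 (2020).
\bibitem{Hu2015} J. Hu, W. Chen, Z. Vendeiro, H. Zhang, and V. Vuleti\'c, Phys. Rev. A \textbf{92}, 063816 (2015).
\bibitem{Lee} J. Lee, G. Vrijsen, I. Teper, O. Hosten, and M. A. Kasevich, Opt. Lett. \textbf{39}, 4005 (2014).
\bibitem{Schine} N. Schine, A. Ryou, A. Gromov, A. Sommer, and J. Simon, Nature \textbf{534}, 671 (2016).
\bibitem{CoxPRA} K. C. Cox, G. P. Greve, B. Wu, and J. K. Thompson, Phys. Rev. A \textbf{94}, 061601(R) (2016).
\bibitem{Chu} A. Chu, P. He, J. K. Thompson, and A. M. Rey, Phys. Rev. Lett. \textbf{127}, 210401 (2021).
\bibitem{Hobson} G. Vallet \textit{et al.}, New J. Phys. \textbf{19}, 083002 (2017); R. Hobson \textit{et al.}, Opt. Express \textbf{27}, 37099 (2019).
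\bibitem{Ye} J. Ye \textit{et al.}, arXiv:2607.04090.
\bibitem{Guan} S. Guan \textit{et al.}, arXiv:2611.20393.
\bibitem{Wu} B. Wu, G. P. Greve, C. Luo, and J. K. Thompson, arXiv:2104.01201.
\bibitem{Koss} B. A. Koss and D. G. Grier, Appl. Phys. Lett. \textbf{82}, 3985 (2003).
\bibitem{Thouless} D. J. Thouless, Phys. Rev. B \textbf{27}, 6083 (1983).
\bibitem{Grimm} R. Grimm, J. S\"oding, and Yu. B. Ovchinnikov, JETP Lett. \textbf{61}, 367 (1995).
\bibitem{Gorlitz} A. G\"orlitz, T. Kinoshita, T. W. H\"ansch, and A. Hemmerich, Phys. Rev. A \textbf{64}, 011401(R) (2001).
\bibitem{Petrucciani} T. Petrucciani \textit{et al.}, arXiv:2504.12831; N. H\"ollrigl, M. Kreyer, R. Grimm, and E. Kirilov, arXiv:2605.13482.
\bibitem{Hurwitz} A. Hurwitz, Acta Math. \textbf{12}, 367 (1889).
\bibitem{Hanggi} P. H\"anggi, P. Talkner, and M. Borkovec, Rev. Mod. Phys. \textbf{62}, 251 (1990).
\bibitem{Hu2017} J. Hu \textit{et al.}, Science \textbf{358}, 1078 (2017).
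\end{thebibliography}

\end{document}
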